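\documentclass[reqno,oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.2cm,a4paper]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{asump}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W_2}
\newcommand{\bp}{\bar p}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bU}{\mathbf U}
\newcommand{\D}{\mathfrak D}
\newcommand{\m}{\mathfrak m}
\newcommand{\om}{\omega_{ij}}

\title[Sharp rates for Milstein-type schemes with jumps]{Sharp strong rates of Milstein-type schemes for McKean--Vlasov SDEs with jumps and super-linear coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

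\begin{document}

\begin{abstract}
We consider McKean--Vlasov stochastic differential equations (SDEs) with Brownian and Poisson noise whose three coefficients may all be super-linear in the state. We show that an explicit projected Milstein scheme approximates the $N$-particle system with $\mathcal L^2$-order exactly one, uniformly in $N$ and with the supremum over time inside the expectation. The L\'evy measure may be infinite, no second derivatives are needed, and a randomized variant needs no derivative of the drift. For coefficients with locally Lipschitz first derivatives, the mean-square error against the McKean--Vlasov equation is $O(N^{-1}+n^{-2})$ in every dimension, where $n$ is the number of time steps. Both terms are sharp for the scheme, and order one fails in $\mathcal L^p$ for every $p>2$. We also obtain the endpoint case, order one, of the convergence theorem of Biswas, Kumar, Reisinger and Schwarz for tamed schemes.
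\end{abstract}

\maketitle
\noindent\textbf{Keywords.} McKean--Vlasov equation, infinite jump activity, projected Milstein scheme, propagation of chaos, sharp convergence rate.

\medskip
\noindent\textbf{AMS Subject Classifications.} 65C30, 65C35, 60H35.

\section{Introduction}

Fix $T>0$. Let $(\Omega,\mathscr F,\{\mathscr F_t\},P)$ satisfy the usual conditions and carry an $m$-dimensional Brownian motion $w$ and an independent Poisson random measure $\pi$ with compensator $\nu(dz)dt$. Here $\nu$ is a $\sigma$-finite measure on a countably generated space $(Z,\mathscr Z)$, and $\nu(Z)=\infty$ is allowed. Put $\tilde\pi=\pi-\nu(dz)dt$. We study the $\R^d$-valued equation
\begin{equation}\label{eq:mv}
\bar X_t=X_0+\int_0^tb(\bar X_s,\mu_s)ds+\int_0^t\sigma(\bar X_s,\mu_s)dw_s+\int_0^t\!\!\int_Z\gamma(\bar X_{s-},\mu_s,z)\tilde\pi(ds,dz),
\end{equation}
where $\mu_s$ is the law of $\bar X_s$ and the coefficients are measurable. Take independent copies $(X_0^i,w^i,\pi^i)$, $1\le i\le N$, of $(X_0,w,\pi)$, and let $\bar X^i$ solve \eqref{eq:mv} with the $i$-th copy. Replacing $\mu_s$ by $\mu^N_s=\frac1N\sum_j\delta_{X^j_s}$ gives the \emph{interacting particle system}
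\begin{equation}\label{eq:ips}
X^i_t=X^i_0+\int_0^tb(X^i_s,\mu^N_s)ds+\int_0^t\sigma(X^i_s,\mu^N_s)dw^i_s+\int_0^t\!\!\int_Z\gamma(X^i_{s-},\mu^N_{s-},z)\tilde\pi^i(ds,dz).
\end{equation}
An $n$-step discretization $Y^i$ of \eqref{eq:ips} commits two errors, $\bar X^i-X^i$ and $X^i-Y^i$. We determine the exact order of both for a Milstein-type scheme.

\subsection*{Existing Results}
Without jumps, first-order schemes for \eqref{eq:ips} with super-linear coefficients are given in \cite{BRRS,KN,KNRS}, and under weaker smoothness in \cite{ZZG}. For classical SDEs, Milstein schemes with finite $\nu$ and a jump coefficient of linear growth are studied in \cite{KS,Kumar}. Euler schemes with a super-linear jump coefficient are studied in \cite{CGW,Neelima}.

The closest work is that of Biswas, Kumar, Reisinger and Schwarz \cite{BKRS}. It assumes $\nu(Z)<\infty$, twice differentiable coefficients, and a drift with local Lipschitz constant of degree $\eta$. For tamed Milstein schemes satisfying a list of stability and consistency hypotheses, \cite[Theorem 2.1]{BKRS} gives, for $\varepsilon\in(0,1)$,
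\begin{equation}\label{eq:old}
\max_i\sup_{t\le T}E|X^i_t-Y^i_t|^2\le Kn^{-1-\frac2{2+\varepsilon}}\quad\text{if}\quad\bp\ge\max\Big\{2,1+\frac\eta8\Big\}(\eta+1)(\eta+2)\frac{2+\varepsilon}\varepsilon,
\end{equation}
where $\bp$ is the number of available moments. This requirement blows up as the order approaches one. The mean-square particle error in \cite[Corollary 2.1]{BKRS} is $N^{-1/2}$, $N^{-1/2}\log N$ or $N^{-2/d}$, for $d<4$, $d=4$ or $d>4$.

For Brownian equations, the dimension-free mean-square particle error $N^{-1}$ is known for interactions with special structure \cite{Sznitman,ZS,SNKR}, and for coefficients with higher-order measure derivatives \cite{ST}. Randomizing the drift to avoid differentiating it goes back to \cite{KW}. The idea has been used for particle systems \cite{BKNRR}, for jump-diffusions \cite{PSS}, and for classical SDEs with super-linear drift \cite{Biswas,Wang}.

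\subsection*{Challenges and Novelty}
In the presence of jumps, the $q$-th moment of an increment over time $h$ is of order $h$ for every $q\ge2$. Using H\"older's inequality to separate an increment from a polynomial weight therefore loses a power of $h$. This is the origin of $\varepsilon$ in \eqref{eq:old}. We keep the weight inside the expectation (Lemma \ref{lem:inc}). A large jump creates a further weight that depends on the mark $z$. We control it by interpolating between $L^2(\nu)$ and $L^{\bp}(\nu)$ (Lemma \ref{lem:lip}), so derivatives of $\gamma$ are needed only in $L^2(\nu)$.

Local errors are turned into global ones by Proposition \ref{prop:fund}. It is a mean-square convergence theorem in the tradition of Milstein; see \cite{TZ,CGW} for super-linear versions. Our version is uniform in $N$, controls the supremum over time, and needs no prior uniform moment bound for the scheme. Stabilization by projection is taken from \cite{BIK}, and $\gamma$ and $\sigma$ are expanded essentially as in \cite{BKRS}.

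\subsection*{Our Contribution}
Theorem \ref{thm:main} replaces \eqref{eq:old} by
\[
\max_iE\sup_{t\le T}|X^i_t-Y^i_t|^2\le Kn^{-2}\quad\text{if}\quad\bp\ge4(\eta+1).
\]
The scheme is explicit, all hypotheses concern the equation alone, and they are weaker than those of \cite{BKRS}. For a cubic drift we need $12$ moments, where \eqref{eq:old} needs more than $72$. Corollary \ref{cor:total} gives the total error $N^{-1}+n^{-2}$, even if all iterated integrals between different particles are omitted. Theorem \ref{thm:lower} shows that these rates are attained. Theorem \ref{thm:tamed} covers the schemes of \cite{BKRS} themselves, including $\varepsilon=0$.

The lower bounds concern our scheme, not arbitrary algorithms, and we do not claim that $4(\eta+1)$ is the smallest possible moment threshold. As in \cite{BKRS}, the double stochastic integrals in the scheme are taken as given.

\subsection*{Notations}
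We write $|\cdot|$ for the norm of any Hilbert space, $xy$ for the scalar product in $\R^d$, and $E_t$ for $E[\,\cdot\,|\mathscr F_t]$. The space $\mathscr P_2(\R^d)$ of laws with finite second moment carries the Wasserstein distance $\W$, and $\partial_\mu$ is the Lions derivative. The constant $K$ may change from line to line. It never depends on $N$, $n$, or the particle and time indices.

We regard $G=(\sigma,\gamma)$ as a map into $H=\R^{d\times m}\times L^2(\nu;\R^d)$. If $\mathcal H$ is a separable Hilbert space and $\Phi=(\Phi',\Phi'')$ is predictable with values in $\mathcal H^m\times L^2(\nu;\mathcal H)$, we set
\[
\int\Phi_s\,dM^j_s=\int\Phi'_s\,dw^j_s+\iint\Phi''_s(z)\,\tilde\pi^j(ds,dz).
\]
The It\^o isometry then reads $E|\sum_j\int\Phi^j_sdM^j_s|^2=\sum_jE\int|\Phi^j_s|^2ds$.

For $\bx=(x^1,\dots,x^N)\in(\R^d)^N$, put $\mu^\bx=\frac1N\sum_l\delta_{x^l}$ and $f^i(\bx)=f(x^i,\mu^\bx)$. Thus \eqref{eq:ips} is $dX^i=b^i(\bX)dt+G^i(\bX_-)dM^i$. The point $\bx\oplus_jv$ is obtained by adding $v$ to $x^j$, and $D_j$ is the derivative in $x^j$. Finally,
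\[
\om=1_{\{i=j\}}+\frac1N,\qquad\|\bx\|^2=\frac1N\sum_l|x^l|^2,\qquad|\bx|_{ij}=|x^i|+|x^j|+\|\bx\|.
\]
We use without comment that $\sum_j\om=2$, that $\W(\mu^\bx,\mu^{\bx'})\le\|\bx-\bx'\|$, and that $\|\bx\|^q\le\frac1N\sum_l|x^l|^q$ for $q\ge2$.

\section{Main result and Relevant pre-requisites}

\subsection{Well-posedness and Propagation of Chaos}
Throughout, $\eta\ge0$ and $\bp\ge4(\eta+1)$ are fixed. The inequalities below are required for all values of the arguments, with some constant $C$.

\begin{asump}\label{a:ic}
$E|X_0|^{\bp}<\infty$.
\end{asump}

\begin{asump}\label{a:mon}
The map $G$ takes values in $H$, and for some $\alpha>1$,
\[
2(x-x')\big(b(x,\mu)-b(x',\mu')\big)+\alpha|G(x,\mu)-G(x',\mu')|^2\le C\{|x-x'|^2+\W^2(\mu,\mu')\}.
\]
\end{asump}

\begin{asump}\label{a:coer}
With the coefficients evaluated at $(x,\mu)$,
\[
\bp|x|^{\bp-2}\Big(xb+\frac{\bp-1}2|\sigma|^2\Big)+\int_Z\big\{|x+\gamma|^{\bp}-|x|^{\bp}-\bp|x|^{\bp-2}x\gamma\big\}d\nu\le C\{1+|x|^{\bp}+\W^{\bp}(\mu,\delta_0)\}.
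\]
\end{asump}

\begin{asump}\label{a:poly}
$|b(x,\mu)-b(x',\mu')|\le C(1+|x|+|x'|)^\eta\{|x-x'|+\W(\mu,\mu')\}$.
\end{asump}

We say that $f$ is of class $\mathcal C^{1,1}_\lambda$ if it has continuous derivatives $\partial_xf$ and $\partial_\mu f$ such that
\begin{gather*}
|\partial_xf(x,\mu)|+|\partial_\mu f(x,\mu,y)|\le C(1+|x|)^\lambda,\\
|\partial_xf(x,\mu)-\partial_xf(x',\mu')|+|\partial_\mu f(x,\mu,y)-\partial_\mu f(x',\mu',y')|\hspace{4cm}\\
\hspace{4cm}\le C(1+|x|+|x'|)^\lambda\{|x-x'|+|y-y'|+\W(\mu,\mu')\}.
\end{gather*}
For $\gamma$, the derivatives are taken and are continuous for each fixed $z$, and the norms are those of $L^2(\nu)$.

\begin{asump}\label{a:G}
$G$ is of class $\mathcal C^{1,1}_{\eta/2}$.
\end{asump}

\begin{asump}\label{a:b}
$b$ is of class $\mathcal C^{1,1}_\eta$.
\end{asump}

\begin{rem}
These conditions follow from Assumptions 2.1, 2.2, 2.5, 2.8, 2.10 and 2.13 of \cite{BKRS}; for Assumption \ref{a:coer}, use \cite[Lemma 2.2]{BKRS}. An example with $d=m=1$, $\eta=2$ and $\bp=12$ is
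\[
b=-\kappa x^3+\bar\mu,\qquad\sigma=x^2+\bar\mu,\qquad\gamma=z\{x(1+x^2)^{1/12}+\bar\mu\}.
\]
Here $\bar\mu$ is the mean of $\mu$, $\nu$ is any measure on $\R\setminus\{0\}$ with $\int(z^2+z^{12})d\nu<\infty$, and $\kappa$ is large enough.
\end{rem}

The next two propositions are proved in Appendix \ref{app}. The first is standard; compare \cite{Neelima}.

\begin{prop}\label{prop:wp}
Under Assumptions \ref{a:ic}--\ref{a:poly}, equations \eqref{eq:mv} and \eqref{eq:ips} have unique solutions, and $\sup_tE|\bar X_t|^{\bp}\le K$. Let $\bU,\bU'$ solve the particle system on $[a,T]$ from $\mathscr F_a$-measurable initial values with finite $\bp$-th moments, and put $\m=1+\max_lE|U^l_a|^{\bp}$. Then for $t\in[a,T]$ and $\rho>0$,
\[
E|U^i_t|^{\bp}\le K\m,\qquad P\Big(\sup_{s\in[a,T]}|U^i_s|>\rho\Big)\le K\m\rho^{-\bp},\qquad E|U^i_t-U'^i_t|^2\le K\max_lE|U^l_a-U'^l_a|^2.
\]
\end{prop}

\begin{prop}\label{prop:poc}
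Under Assumptions \ref{a:ic}--\ref{a:b}, $\ \max_iE\sup_{t\le T}|\bar X^i_t-X^i_t|^2\le KN^{-1}$.
\end{prop}

\subsection{Milstein-type Scheme and Main Result}
Let $h=T/n$ and $t_k=kh$. For $f:(\R^d)^N\to\mathcal H$, define
\[
\D_jf(\bx)=\Big(D_jf(\bx)\sigma^j(\bx),\ z\mapsto f\big(\bx\oplus_j\gamma^j(\bx,z)\big)-f(\bx)\Big)\in\mathcal H^m\times L^2(\nu;\mathcal H).
\]
Its analogue for $G^i$ with the measure held fixed is
\[
\D^\circ G^i(\bx)=\Big(\partial_xG(x^i,\mu^\bx)\sigma^i(\bx),\ z\mapsto G\big(x^i+\gamma^i(\bx,z),\mu^\bx\big)-G^i(\bx)\Big).
\]
For $s\in(t_k,t_{k+1}]$ and $\mathscr F_{t_k}$-measurable $\by$, set
\[
\Sigma^i_s(\by)=G^i(\by)+\sum_{j=1}^N\int_{t_k}^{s-}\D_jG^i(\by)\,dM^j_r,\qquad\Sigma^{\circ i}_s(\by)=G^i(\by)+\int_{t_k}^{s-}\D^\circ G^i(\by)\,dM^i_r.
\]
Fix any $c>0$, and let $\Pi$ be the Euclidean projection of $\R^d$ onto the closed centred ball of radius $R=c\,n^{2/(\bp-2)}$. The \emph{full scheme} starts from $Y^i_0=\Pi X^i_0$ and, for $t\in(t_k,t_{k+1}]$, is given by
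\begin{equation}\label{eq:scheme}
\tilde Y^i_t=Y^i_{t_k}+(t-t_k)\,b^i(\bY_{t_k})+\int_{t_k}^t\Sigma^i_s(\bY_{t_k})\,dM^i_s,\qquad Y^i_t=\Pi\tilde Y^i_t.
\end{equation}
The \emph{reduced scheme} uses $\Sigma^{\circ i}$ in place of $\Sigma^i$. It involves no Lions derivative, and each particle uses only its own noise. For Brownian equations, the smallness of the omitted terms was observed in \cite{BRRS}.

Each scheme has a \emph{randomized version}. Let $\tau_k$ be uniform on $(t_k,t_{k+1})$, $\mathscr F_{t_{k+1}}$-measurable, and independent of the $\sigma$-field generated by $\mathscr F_{t_k}$ and all the $w^j,\pi^j$. Let $\Pi'$ project each particle onto the ball of radius $n^{1/(2\eta)}$, with $\Pi'$ the identity if $\eta=0$. Compute $\tilde\bY$ from $\bY_{t_k}$ as in \eqref{eq:scheme}, and then put
\begin{equation}\label{eq:rand}
\check Y^i_t=\tilde Y^i_t+(t-t_k)\big\{b^i(\Pi'\tilde\bY_{\tau_k})-b^i(\bY_{t_k})\big\},\qquad Y^i_t=\Pi\check Y^i_t.
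\end{equation}

The following is our main result. It is proved in Section \ref{sec:rate}, as are the two theorems after it.

\begin{theorem}\label{thm:main}
Under Assumptions \ref{a:ic}--\ref{a:b}, for all $n,N\ge1$,
\[
\max_iE\sup_{t\le T}|X^i_t-Y^i_t|^2\le
\begin{cases}Kn^{-2}&\text{for the full scheme},\\ K\{n^{-2}+(nN)^{-1}\}&\text{for the reduced scheme}.\end{cases}
\]
If also $\bp\ge6\eta+2$, the randomized versions satisfy the same bounds without Assumption \ref{a:b}.
\end{theorem}

Together with Proposition \ref{prop:poc}, this gives the total error.

\begin{cor}\label{cor:total}
Under Assumptions \ref{a:ic}--\ref{a:b}, for every $d$, both the full and the reduced scheme satisfy
\[
\max_iE\sup_{t\le T}|\bar X^i_t-Y^i_t|^2\le K(N^{-1}+n^{-2}).
\]
\end{cor}

\begin{theorem}\label{thm:lower}
There is an equation satisfying Assumptions \ref{a:ic}--\ref{a:b}, with $\eta=0$ and any $\bp\ge4$, for which the following holds. For some $c_0>0$ and $n_0$, all $n\ge n_0$ and all $N$, the full and the reduced scheme satisfy
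\[
P\big(|X^i_T-Y^i_T|\ge\tfrac12\big)\ge c_0n^{-2},\qquad E|\bar X^i_T-Y^i_T|^2\ge c_0(N^{-1}+n^{-2}).
\]
In particular, their $\mathcal L^p$-order in time is at most $2/p$.
\end{theorem}

A dependence of the order on $p$ was observed numerically, for a related scheme, in \cite{PSS}.

We finally turn to the tamed schemes of \cite{BKRS}, for which $\nu(Z)<\infty$. They are built from modifications $\hat b$, $\hat G=(\hat\sigma,\hat\gamma)$ and $\hat P_{ij}$ of $b$, $G$ and $D_jG^i\sigma^j$, all depending on $n$. With $\by=\bY_{t_k}$, let
\[
\hat J_{ij}(z)=\hat G^i\big(\by\oplus_j\hat\gamma^j(\by,z)\big)-\hat G^i(\by),\qquad J'_{ij}(z)=G^i\big(\by\oplus_j\hat\gamma^j(\by,z)\big)-G^i(\by).
\]
In our notation these schemes are $Y^i_0=X^i_0$ and $dY^i_s=\hat b^i(\by)ds+S^i_sdM^i_s$ on $(t_k,t_{k+1}]$, where
\[
S^i_s=\hat G^i(\by)+\sum_j\int_{t_k}^s\hat P_{ij}(\by)\,dw^j_r+\sum_j\int_{t_k}^{s-}\!\!\int_Z\hat J_{ij}(z)\,\pi^j(dr,dz).
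\]

\begin{theorem}\label{thm:tamed}
Let Assumptions \ref{a:ic}--\ref{a:b} hold and $\nu(Z)<\infty$. Let $\varepsilon\in[0,1)$ and $\vartheta_n=n^{-2/(2+\varepsilon)}$. Suppose that, for all $i,j,k$,
\begin{gather}
E|Y^i_{t_k}|^{\bp}\le C,\qquad\int_Z|\hat\gamma(x,\mu,z)|^{\bp}\nu(dz)\le C\int_Z|\gamma(x,\mu,z)|^{\bp}\nu(dz),\label{eq:T1}\\
E|\hat b^i(\by)-b^i(\by)|^2+E|\hat G^i(\by)-G^i(\by)|^2\le C\vartheta_n/n,\label{eq:T2}\\
E|\hat P_{ij}(\by)-D_jG^i(\by)\sigma^j(\by)|^2+E\int_Z|\hat J_{ij}-J'_{ij}|^2d\nu\le C\om^2\vartheta_n.\label{eq:T3}
\end{gather}
Then $\max_iE\sup_{t\le T}|X^i_t-Y^i_t|^2\le Kn^{-1-2/(2+\varepsilon)}$. For $\varepsilon=0$ this is $Kn^{-2}$.
\end{theorem}

\begin{rem}
Condition \eqref{eq:T1} is provided by Lemma 3.3 and Assumption 2.7 of \cite{BKRS}. Conditions \eqref{eq:T2} and \eqref{eq:T3} follow from Assumptions 2.15--2.18 there. So Theorem \ref{thm:tamed} contains \eqref{eq:old}, with a moment condition that does not depend on $\varepsilon$. Its exponent is sharp for each $\varepsilon$: take $G=0$, $b=1$ and $\hat b=1-(\vartheta_n/n)^{1/2}$.
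\end{rem}

\subsection{Relevant pre-requisites}
The three lemmas below are proved in Appendix \ref{app}. From now on, $(f,\lambda)$ stands for $(b,\eta)$ or $(G,\eta/2)$.

\begin{lem}\label{lem:basic}
Let Assumptions \ref{a:mon}--\ref{a:poly} hold, and put $v=1+|x|+\W(\mu,\delta_0)$. Then
\begin{gather}
|f(x,\mu)-f(x',\mu')|\le K(1+|x|+|x'|)^\lambda\{|x-x'|+\W(\mu,\mu')\},\qquad|f(x,\mu)|\le Kv^{\lambda+1},\label{eq:lipf}\\
\int_Z|\gamma(x,\mu,z)|^q\nu(dz)\le Kv^{q+\eta}\qquad(2\le q\le\bp).\label{eq:gam}
\end{gather}
If moreover $f$ is of class $\mathcal C^{1,1}_\lambda$, then
\begin{gather}
|D_jf^i(\bx)|\le K\om(1+|x^i|)^\lambda,\label{eq:D1}\\
|D_jf^i(\bx)-D_jf^i(\bx')|\le K\om(1+|x^i|+|x'^i|)^\lambda|\bx-\bx'|_{ij},\label{eq:D2}\\
|\D_jf^i(\bx)|^2\le K\om^2(1+|\bx|_{ij})^{2\lambda+\eta+2}.\label{eq:D3}
\end{gather}
\end{lem}

\begin{lem}\label{lem:stab}
Let $u$ be an adapted c\`adl\`ag $\R^d$-valued process, and let $F\ge0$ be progressively measurable. Let $L=\int\Phi\,dM^i+Q$, where both terms are square-integrable $\R^d$-valued martingales starting at $0$. Suppose that, with $\alpha>1$,
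\[
|u_t|^2\le\int_0^t(F_s-\alpha|\Phi_s|^2)ds+2\int_0^tu_{s-}dL_s+[L]_t\qquad(t\le T).
\]
Then $E\sup_{s\le t}|u_s|^2\le K\{E\int_0^tF_sds+E|Q_t|^2\}$ for $t\le T$, where $K$ depends only on $\alpha$.
\end{lem}

\begin{lem}\label{lem:stat}
Let Assumptions \ref{a:mon}--\ref{a:b} hold. Let $\xi^1,\xi^2,\dots$ be independent with law $\mu$ and $E|\xi^1|^{\bp}\le C$, and put $\mu_{(N)}=\frac1N\sum_{j\le N}\delta_{\xi^j}$. Then $E|f(\xi^1,\mu_{(N)})-f(\xi^1,\mu)|^2\le KN^{-1}$.
\end{lem}

\section{Moment bounds over one time step}\label{sec:step}

In this section Assumptions \ref{a:ic}--\ref{a:G} hold. We let $\bU$ solve the particle system on $[t_k,t_{k+1}]$ from an $\mathscr F_{t_k}$-measurable $\by$ with $\m=1+\max_lE|y^l|^{\bp}<\infty$, and $s$ lies in this interval. By Proposition \ref{prop:wp} and Young's inequality, any product of powers of factors $1+|\bU_r|_{ij}$ with total degree at most $\bp$ has expectation at most $K\m$. The factors may have different indices and times.

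\begin{lem}\label{lem:inc}
$E\big[(1+|\bU_s|_{ij}+|\by|_{ij})^{2\eta+2}\,|\bU_s-\by|_{ij}^2\big]\le K\m h$.
\end{lem}

\begin{proof}
Put $V=1+|\by|_{ij}$ and $\Delta^l_s=U^l_s-y^l$. Since $1+|\bU_s|_{ij}+|\by|_{ij}\le2V+|\bU_s-\by|_{ij}$, it suffices to show that
\[
E\big[V^{2\eta+4-q}|\Delta^l_s|^q\big]\le K\m h\qquad\text{for all $l$ and for }q\in\{2,2\eta+4\}.
\]
By It\^o's and Taylor's formulas, $|\Delta^l_s|^q$ is a local martingale plus an absolutely continuous process. By \eqref{eq:lipf} and \eqref{eq:gam}, the density of the latter at time $r$ is at most
\[
K\Big\{|\Delta^l_r|^{q-1}|b^l(\bU_r)|+|\Delta^l_r|^{q-2}|G^l(\bU_r)|^2+\int_Z|\gamma^l(\bU_r,z)|^q\nu(dz)\Big\}\le K(1+|\bU_r|_{ll}+|y^l|)^{q+\eta}.
\]
Multiply by the $\mathscr F_{t_k}$-measurable factor $V^{2\eta+4-q}$, localize, and apply Fatou's lemma. The resulting integrand has total degree $3\eta+4\le\bp$, and it is integrated over a time of length at most $h$.
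\end{proof}

\begin{lem}\label{lem:lip}
With $V=1+|\bx|_{ij}+|\bx'|_{ij}$,
\[
|\D_jG^i(\bx)-\D_jG^i(\bx')|^2\le K\om^2V^{2\eta+2}|\bx-\bx'|_{ij}^2.
\]
\end{lem}

\begin{proof}
Let $\varrho=|\bx-\bx'|_{ij}>0$. For the first component of $\D_j$, the bound follows from \eqref{eq:lipf}, \eqref{eq:D1} and \eqref{eq:D2}. For the second, write $g=\gamma^j(\bx,z)$, $g'=\gamma^j(\bx',z)$ and $\Gamma=|g|+|g'|$. The difference to be estimated is
\[
G^i(\bx\oplus_jg)-G^i(\bx\oplus_jg')+\int_0^1\big\{D_jG^i(\bx\oplus_j\theta g')-D_jG^i(\bx'\oplus_j\theta g')\big\}g'\,d\theta.
\]
Its norm is at most $K\om(V+\Gamma)^{\eta/2}(|g-g'|+\Gamma\varrho)$. By \eqref{eq:gam}, $\int(V+\Gamma)^\eta\Gamma^2d\nu\le KV^{2\eta+2}$. So it remains to prove
\begin{equation}\label{eq:interp}
\int_Z(V+\Gamma)^\eta|g-g'|^2d\nu\le KV^{2\eta+2}\varrho^2.
\end{equation}
By \eqref{eq:lipf}, the set $\{\Gamma\le V\}$ contributes at most $KV^{2\eta}\varrho^2$. For $a=0,1,\dots$, let $Z_a=\{2^aV<\Gamma\le2^{a+1}V\}$. Chebyshev's inequality and \eqref{eq:gam} give $\nu(Z_a)\le K2^{-a\bp}V^\eta$.

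Put $\mathbf v=(\bx'-\bx)/\varrho$ and $\phi(t)=\gamma^j(\bx+t\mathbf v,\cdot)$ for $0\le t\le\varrho+1$. On this range, $|\bx+t\mathbf v|_{ij}\le KV$. We have $\phi'(t)=\sum_lD_l\gamma^j(\bx+t\mathbf v)v^l$ and $\sum_l\omega_{jl}|\mathbf v|_{jl}^2\le K$. Hence, by \eqref{eq:D2}, $\phi'$ is Lipschitz in $L^2(\nu)$ with constant $KV^{\eta/2}$. Let $r_a=2^{-a(\bp-2)/4}\le1$. H\"older's inequality and \eqref{eq:gam} give
\[
\|\phi(t)\|_{L^2(Z_a)}\le\nu(Z_a)^{\frac12-\frac1{\bp}}\|\phi(t)\|_{L^{\bp}(\nu)}\le Kr_a^2V^{1+\eta/2}.
\]
Comparing $\phi'$ with a difference quotient, we get for $t\le\varrho$
\[
\|\phi'(t)\|_{L^2(Z_a)}\le r_a^{-1}\|\phi(t+r_a)-\phi(t)\|_{L^2(Z_a)}+KV^{\eta/2}r_a\le Kr_aV^{1+\eta/2}.
\]
Since $g'-g=\int_0^\varrho\phi'(t)dt$, the set $Z_a$ contributes at most $K2^{a\eta}r_a^2V^{2\eta+2}\varrho^2$ to \eqref{eq:interp}. These bounds are summable because $(\bp-2)/2>\eta$.
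\end{proof}

\begin{lem}\label{lem:ito}
Let $f=G$, or let $f=b$ and Assumption \ref{a:b} hold. Then
\[
f^i(\bU_s)=f^i(\by)+\sum_j\int_{t_k}^s\D_jf^i(\bU_{r-})\,dM^j_r+A_s,\qquad E|A_s|^2\le K\m h^2,
\]
and the stochastic integrals are square-integrable martingales.
\end{lem}

\begin{proof}
Square integrability follows from \eqref{eq:D3}. Define $A_s$ by the displayed identity, and fix a unit vector $e$ in the target space of $f$. Let $\varphi$ be the convolution of $\langle e,f^i\rangle$ with a smooth probability density supported in $\{\max_l|x^l|\le\rho\}$, where $\rho\le1$. Then $\varphi$ satisfies \eqref{eq:D1} and \eqref{eq:D2}, uniformly in $e$ and $\rho$.

Different $\pi^j$ have no common jumps. It\^o's formula therefore gives the displayed identity for $\varphi$, with remainder $\int_{t_k}^s\mathcal L\varphi(\bU_r)dr$, where
\[
\mathcal L\varphi(\bx)=\sum_j\Big[D_j\varphi\,b^j+\frac12\operatorname{tr}\big(D_j^2\varphi\,\sigma^j\sigma^{j*}\big)+\int_Z\big\{\varphi(\bx\oplus_j\gamma^j)-\varphi(\bx)-D_j\varphi\,\gamma^j\big\}d\nu\Big].
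\]
The last integrand is bounded by $K\om(1+|x^i|+|\gamma^j|)^\lambda|\gamma^j|^2$. So Lemma \ref{lem:basic} yields
\[
|\mathcal L\varphi(\bx)|\le\Theta(\bx):=K\sum_j\om(1+|\bx|_{ij})^{\lambda+\eta+2}.
\]
As $\rho\to0$, the stochastic integrals converge in $\mathcal L^2$ by \eqref{eq:D1} and dominated convergence. Thus $|\langle e,A_s\rangle|\le\int_{t_k}^s\Theta(\bU_r)dr$ almost surely. Taking the supremum over a countable dense set of unit vectors gives the same bound for $|A_s|$. Finally, $E\Theta(\bU_r)^2\le K\m$, because $\sum_j\om=2$ and $2(\lambda+\eta+2)\le\bp$.
\end{proof}

\begin{cor}\label{cor:sig}
We have
\[
E|G^i(\bU_{s-})-\Sigma^i_s(\by)|^2\le K\m h^2,\qquad E|\Sigma^i_s(\by)-\Sigma^{\circ i}_s(\by)|^2\le\frac{Kh}N\Big(1+\max_lE|y^l|^{2\eta+2}\Big).
\]
\end{cor}

\begin{proof}
By Lemma \ref{lem:ito} and the isometry, the first expectation is at most
\[
K\m h^2+2\sum_j\int_{t_k}^sE|\D_jG^i(\bU_r)-\D_jG^i(\by)|^2dr.
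\]
By Lemmas \ref{lem:lip} and \ref{lem:inc}, the $j$-th integrand is at most $K\om^2\m h$, and $\sum_j\om^2\le4$.

For the second bound, \eqref{eq:D3} gives $|\D_jG^i(\by)|^2\le KN^{-2}(1+|\by|_{ij})^{2\eta+2}$ when $j\ne i$. The same bound with $j=i$ holds for $|\D_iG^i(\by)-\D^\circ G^i(\by)|^2$. Indeed, the two components of this difference are
\[
N^{-1}\partial_\mu G(y^i,\mu^\by,y^i)\sigma^i(\by)\qquad\text{and}\qquad G(y^i+g,\mu^{\by\oplus_ig})-G(y^i+g,\mu^\by),
\]
with $g=\gamma^i(\by,z)$. The latter has norm at most $KN^{-1}(1+|y^i|+|g|)^{\eta/2}|g|$, so \eqref{eq:gam} applies. The isometry completes the proof.
\end{proof}

\section{Rate of Convergence}\label{sec:rate}

We first consider a general one-step method. Let $\Pi$ project onto the ball of any radius $R\in(0,\infty]$, where $R=\infty$ means no projection and $R^{2-\bp}=0$. Let $Y^i_0=\Pi X^i_0$ and $Y^i_t=\Pi\tilde Y^i_t$ on $(t_k,t_{k+1}]$. On this interval, $\tilde Y^i$ is assumed to be c\`adl\`ag and $\mathscr F_{t_{k+1}}$-measurable. Put
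\[
\m_k=1+\max_lE|Y^l_{t_k}|^{\bp},\qquad a_k=\max_lE|X^l_{t_k}-Y^l_{t_k}|^2,
\]
and assume $\m_k<\infty$. On the $k$-th step, $\bU$ denotes the solution of the particle system started from $\bY_{t_k}$ at time $t_k$.

\begin{prop}\label{prop:fund}
Let Assumptions \ref{a:ic}--\ref{a:poly} hold. Suppose there are $\mathcal E\ge0$ and $C_1>0$ such that, with $\mathcal E_k=C_1(\mathcal E+a_k)$ and for all $i,k$,
\[
h^2\m_k\le\mathcal E_k,\qquad E\sup_{t_k<t\le t_{k+1}}|U^i_t-\tilde Y^i_t|^2\le h\mathcal E_k,\qquad E\big|E_{t_k}(U^i_{t_{k+1}}-\tilde Y^i_{t_{k+1}})\big|^2\le h^2\mathcal E_k.
\]
Then $\max_iE\sup_{t\le T}|X^i_t-Y^i_t|^2\le K(\mathcal E+R^{2-\bp})$, where $K$ depends on $C_1$ but not on $\mathcal E$ or $R$.
\end{prop}

\begin{proof}
Fix $i$.

\emph{Step 1: interpolating the local error.} Let $\zeta=U^i_{t_{k+1}}-\tilde Y^i_{t_{k+1}}$. For $t\in[t_k,t_{k+1}]$, define
\[
r_k=h^{-1}E_{t_k}\zeta,\qquad q^k_t=E_t\zeta-E_{t_k}\zeta,\qquad\ell^k_t=(t-t_k)r_k+q^k_t,\qquad v^k_t=X^i_t-U^i_t+\ell^k_t.
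\]
Then $v^k_{t_k}=X^i_{t_k}-Y^i_{t_k}$ and $v^k_{t_{k+1}}=X^i_{t_{k+1}}-\tilde Y^i_{t_{k+1}}$. The hypotheses and Doob's inequality give
\begin{equation}\label{eq:ell}
E|r_k|^2\le\mathcal E_k,\qquad E|q^k_{t_{k+1}}|^2+E\sup_t|\ell^k_t|^2\le Kh\mathcal E_k.
\end{equation}
With $\beta_s=b^i(\bX_s)-b^i(\bU_s)$ and $\Psi_s=G^i(\bX_{s-})-G^i(\bU_{s-})$, we have
\[
dv^k_s=(\beta_s+r_k)ds+\Psi_sdM^i_s+dq^k_s.
\]

\emph{Step 2: the drift.} Put $\varrho_s=|\bX_s-\bU_s|_{ii}$ and $V_s=1+|\bX_s|_{ii}+|\bU_s|_{ii}$. For almost every $s$, Assumption \ref{a:mon} gives $2(X^i_s-U^i_s)\beta_s\le K\varrho_s^2-\alpha|\Psi_s|^2$. Next, $2\ell^k_s\beta_s\le h^{-1}|\ell^k_s|^2+h|\beta_s|^2$. Since $\varrho_s\le V_s$,
\[
h|\beta_s|^2\le KhV_s^{2\eta}\varrho_s^2\le K(\varrho_s^2+h^2V_s^{4\eta+2}).
\]
Using also $2v^k_sr_k\le|v^k_s|^2+|r_k|^2$, we obtain
\[
2v^k_s(\beta_s+r_k)\le F_s-\alpha|\Psi_s|^2,\qquad F_s:=K\big\{\varrho_s^2+h^{-1}|\ell^k_s|^2+|r_k|^2+h^2V_s^{4\eta+2}\big\}.
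\]
Proposition \ref{prop:wp} gives $E\varrho_s^2\le Ka_k$ and $EV_s^{4\eta+2}\le K\m_k$. Together with \eqref{eq:ell}, this yields $EF_s\le K(\mathcal E+a_k)$.

\emph{Step 3: joining the steps.} Let $\chi_k$ be the indicator of $\{\max_{l\le k}|X^i_{t_l}|\le R\}$. Put $u_t=\chi_kv^k_t$ on $[t_k,t_{k+1})$ and $u_T=\chi_n(X^i_T-Y^i_T)$. The map $\Pi$ is $1$-Lipschitz and fixes the ball. Hence $u_0=0$ and $|u_{t_{k+1}}|\le\chi_k|v^k_{t_{k+1}}|$.

Apply It\^o's formula to $\chi_k|v^k|^2$ on each step and add the results. This gives the hypothesis of Lemma \ref{lem:stab}, with $\Phi=\chi_k\Psi$ and $dQ=\chi_k\,dq^k$ on $(t_k,t_{k+1}]$. Therefore
\begin{equation}\label{eq:u}
E\sup_{t\le t_k}|u_t|^2\le Kh\sum_{l<k}(\mathcal E+a_l).
\end{equation}

\emph{Step 4: conclusion.} Let $X^*=\sup_{t\le T}|X^i_t|$. On $\{X^*>R\}$ we have $|X^i_t-Y^i_t|\le2X^*$ for all $t$. Integrating the tail bound of Proposition \ref{prop:wp} gives $E[(X^*)^21_{\{X^*>R\}}]\le KR^{2-\bp}$. On $\{X^*\le R\}$ we have $X^i_{t_k}-Y^i_{t_k}=u_{t_k}$. So \eqref{eq:u}, maximized over $i$, implies
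\[
a_k\le KR^{2-\bp}+Kh\sum_{l<k}(\mathcal E+a_l).
\]
By the discrete Gr\"onwall lemma, $a_k\le K(\mathcal E+R^{2-\bp})$. The same bound follows for $\mathcal E_k$ and, by \eqref{eq:u}, for $E\sup_{t\le T}|u_t|^2$. Finally, on $\{X^*\le R\}$ and for $t\in(t_k,t_{k+1})$,
\[
|X^i_t-Y^i_t|\le|X^i_t-\tilde Y^i_t|\le|u_t|+|\ell^k_t|+|U^i_t-\tilde Y^i_t|.
\]
The squared suprema of the last two terms over $[0,T]$ have expectation at most $K\sum_kh\mathcal E_k$. This completes the proof.
\end{proof}

The next lemma supplies the local bounds.

\begin{lem}\label{lem:cons}
Let Assumptions \ref{a:ic}--\ref{a:G} hold, and put $\by=\bY_{t_k}$. Suppose that
\[
\tilde Y^i_t=y^i+(t-t_k)B^i+\int_{t_k}^tS^i_sdM^i_s,\qquad E|B^i-b^i(\by)|^2+E|S^i_s-\Sigma^i_s(\by)|^2\le\mathfrak d_k
\]
for all $i$ and $s$, where $B^i$ is $\mathscr F_{t_k}$-measurable and $S^i$ is predictable. Put $e_k=h^2\m_k+\mathfrak d_k$.
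\begin{enumerate}
\item[(a)] $E\sup_t|U^i_t-\tilde Y^i_t|^2\le Khe_k$.
\item[(b)] Under Assumption \ref{a:b}, $E|E_{t_k}(U^i_{t_{k+1}}-\tilde Y^i_{t_{k+1}})|^2\le Kh^2e_k$.
\item[(c)] If $B^i=b^i(\by)$ and $\bp\ge6\eta+2$, then the bounds in \textup{(a)} and \textup{(b)} hold for the process $\check Y$ of \eqref{eq:rand}, without Assumption \ref{a:b}.
\end{enumerate}
\end{lem}

\begin{proof}
We have
\[
U^i_t-\tilde Y^i_t=\int_{t_k}^t\{b^i(\bU_s)-B^i\}ds+\int_{t_k}^t\{G^i(\bU_{s-})-S^i_s\}dM^i_s.
\]
By \eqref{eq:lipf} and Lemma \ref{lem:inc},
\begin{equation}\label{eq:binc}
E|b^i(\bU_s)-b^i(\by)|^2\le K\m_kh.
\end{equation}
Part (a) follows from \eqref{eq:binc}, Corollary \ref{cor:sig} and Doob's inequality. For (b), Lemma \ref{lem:ito} with $f=b$ gives $E_{t_k}b^i(\bU_s)-B^i=E_{t_k}A_s+b^i(\by)-B^i$. This has second moment at most $Ke_k$.

For (c), note that $|x-\Pi'x|\le n^{-1}|x|^{2\eta+1}$, and that the weight in Assumption \ref{a:poly} is at most $Kn^{1/2}$ on the range of $\Pi'$. Inserting $b^i(\Pi'\bU_s)$ and using (a), we get
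\begin{align}
E|b^i(\bU_s)-b^i(\Pi'\tilde\bY_s)|^2&\le KE\big[(1+|U^i_s|)^{2\eta}|\bU_s-\Pi'\bU_s|_{ii}^2\big]+Kn\,E|\bU_s-\tilde\bY_s|_{ii}^2\notag\\
&\le Kh^2\m_k+Knhe_k\le Ke_k.\label{eq:pred}
\end{align}
Here the first expectation on the right involves moments of order $6\eta+2\le\bp$. By the independence of $\tau_k$,
\[
E_{t_k}(U^i_{t_{k+1}}-\check Y^i_{t_{k+1}})=\int_{t_k}^{t_{k+1}}E_{t_k}\{b^i(\bU_s)-b^i(\Pi'\tilde\bY_s)\}ds,
\]
so \eqref{eq:pred} gives the bound in (b). Also, \eqref{eq:binc} and \eqref{eq:pred} give $E\sup_t|\check Y^i_t-\tilde Y^i_t|^2\le Kh^2(e_k+\m_kh)\le Khe_k$. This yields the bound in (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $|y|\le R$ and $q\ge2$. For any $x$, either $|y|\le2|x|$ or $|y|\le2|x-y|$. Hence $|y|^q\le2^q|x|^q+4R^{q-2}|x-y|^2$. With Proposition \ref{prop:wp}, this gives
\begin{equation}\label{eq:boot}
E|Y^l_{t_k}|^q\le K+4R^{q-2}a_k\qquad(2\le q\le\bp).
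\end{equation}
Since $R^{\bp-2}=c^{\bp-2}n^2$, the case $q=\bp$ yields $h^2\m_k\le K(h^2+a_k)$.

For the full scheme, Lemma \ref{lem:cons} holds with $\mathfrak d_k=0$, so $e_k\le K(h^2+a_k)$. Proposition \ref{prop:fund} then applies with $\mathcal E=h^2$, and $R^{2-\bp}\le Kn^{-2}$.

For the reduced scheme, use Corollary \ref{cor:sig} and \eqref{eq:boot} with $q=2\eta+2$. As $R^{2\eta}\le Kn$, we may take $\mathfrak d_k=K(h/N+a_k)$. Proposition \ref{prop:fund} then applies with $\mathcal E=h^2+h/N$.

For the randomized versions, argue in the same way with $\check Y$ in place of $\tilde Y$, using Lemma \ref{lem:cons}(c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tamed}]
Write $g=\gamma^j(\by,z)$, $\hat g=\hat\gamma^j(\by,z)$ and $J_{ij}=G^i(\by\oplus_jg)-G^i(\by)$. Put $W=1+|\by|_{ij}+|g|+|\hat g|$. Since $\nu$ is finite, H\"older's inequality, \eqref{eq:gam} and \eqref{eq:T1} give
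\[
E\int_ZW^{2\eta+2}d\nu\le KE(1+|\by|_{ij})^{3\eta+2}\le K.
\]
By \eqref{eq:D1}, the Cauchy--Schwarz inequality, \eqref{eq:T2} and $\vartheta_n\ge1/n$,
\[
E\int_Z|J'_{ij}-J_{ij}|^2d\nu\le K\om^2E\int_ZW^{\eta+1}|g-\hat g|\,d\nu\le K\om^2(\vartheta_n/n)^{1/2}\le K\om^2\vartheta_n.
\]
With \eqref{eq:T3} and \eqref{eq:D3}, it follows that $E\int|\hat J_{ij}-J_{ij}|^2d\nu\le K\om^2\vartheta_n$ and $E\int|\hat J_{ij}|^2d\nu\le K\om^2$. Now
\begin{align*}
S^i_s-\Sigma^i_s(\by)={}&\hat G^i(\by)-G^i(\by)+\sum_j\int_{t_k}^s(\hat P_{ij}-D_jG^i\sigma^j)(\by)\,dw^j_r\\
&+\sum_j\int_{t_k}^{s-}\!\!\int_Z(\hat J_{ij}-J_{ij})\,d\tilde\pi^j+(s-t_k)\sum_j\int_Z\hat J_{ij}\,d\nu.
\end{align*}
The first three terms have second moment at most $K\vartheta_n/n$. By Minkowski's inequality, the last has second moment at most $Kh^2\le K\vartheta_n/n$. So Lemma \ref{lem:cons} holds with $\mathfrak d_k=K\vartheta_n/n$. Since $\m_k\le K$, Proposition \ref{prop:fund} applies with $R=\infty$ and $\mathcal E=\vartheta_n/n$.
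\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $d=4$, with coordinates denoted by subscripts. Take $X_0=0$, $\sigma=0$, $\nu$ a unit point mass, and
\[
\gamma(x)=(1,x_1,x_2,0),\qquad b(\mu)=\Big(0,0,0,\int\sin(y_1)\,\mu(dy)\Big).
\]
The assumptions hold with $\eta=0$. The two schemes coincide because $G$ does not depend on $\mu$. The noise of particle $i$ is a compensated unit-rate Poisson process $\tilde\pi^i_t$.

Let $I_1,I_2,I_3$ be the iterated integrals of $\tilde\pi^i$ of orders $1,2,3$ over one step. The exact step maps the first three coordinates to
\[
(x_1+I_1,\ \ x_2+x_1I_1+I_2,\ \ x_3+x_2I_1+x_1I_2+I_3).
\]
Before projection, the scheme does the same with $I_3$ omitted. If the step contains $a$ jumps, then $I_3$ is the coefficient of $\theta^3$ in the stochastic exponential $(1+\theta)^ae^{-\theta h}$.

Let $\mathcal A$ be the event that $\pi^i$ has exactly three jumps in $[0,T]$, all in the same step. Then $P(\mathcal A)=ne^{-T}h^3/6=e^{-T}T^3/(6n^2)$. On $\mathcal A$, the total variation of $\tilde\pi^i$ is at most $3+T$. Moreover, $|b|\le1$. So, as long as particle $i$ has not been projected, its grid values are bounded by a constant depending only on $T$. For large $n$ this constant is less than $R$, and by induction the particle is not projected at any grid point on $\mathcal A$.

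The third coordinate of $X^i_T-Y^i_T$ is then the sum of the $I_3$ over all steps, namely
\[
1-3h+\tfrac32h^2-\tfrac16nh^3.
\]
This exceeds $\frac12$ for large $n$, which proves the first claim. The first three coordinates of $\bar X^i$ and $X^i$ agree. Hence $\mathfrak e:=(E|\bar X^i_T-Y^i_T|^2)^{1/2}\ge c_1/n$ for some $c_1>0$.

The fourth coordinate of $X^i_T-\bar X^i_T$ is the centred average of the $N$ independent variables $\int_0^T\sin(\tilde\pi^j_t)dt$. Their variance $v$ is positive: on the event of a single jump, the integral is a non-constant continuous function of the jump time. By Theorem \ref{thm:main} and the triangle inequality,
\[
(v/N)^{1/2}\le\mathfrak e+K/n\le(1+K/c_1)\,\mathfrak e.
\]
Combining the two lower bounds on $\mathfrak e$ proves the second claim.
\end{proof}

\appendix
\section{Proof of Some Auxiliary Results}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:basic}]
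Assumptions \ref{a:mon} and \ref{a:poly} give the first bound in \eqref{eq:lipf}. The second follows by taking $(x',\mu')=(0,\delta_0)$. It contains \eqref{eq:gam} for $q=2$. The Hessian of $|x|^{\bp}$ is at least $\bp|x|^{\bp-2}$ times the identity, so
\[
|x+g|^{\bp}-|x|^{\bp}-\bp|x|^{\bp-2}xg\ge\bp|g|^2\int_0^1(1-\theta)\big|\theta|g|-|x|\big|^{\bp-2}d\theta\ge|g|^{\bp}/K.
\]
Assumption \ref{a:coer} therefore gives $\int|\gamma|^{\bp}d\nu\le K(v^{\bp}+|x|^{\bp-1}|b|)\le Kv^{\bp+\eta}$. For intermediate $q$, use $|g|^q\le v^{q-2}|g|^2+v^{q-\bp}|g|^{\bp}$.

The formula for the derivative of an empirical projection \cite[Proposition 5.35]{CD} gives
\[
D_jf^i(\bx)=1_{\{i=j\}}\partial_xf(x^i,\mu^\bx)+N^{-1}\partial_\mu f(x^i,\mu^\bx,x^j).
\]
For $\gamma$ this holds for each $z$. It then holds in $L^2(\nu)$, by integrating along segments and using the $L^2(\nu)$-continuity of the right side. This proves \eqref{eq:D1} and \eqref{eq:D2}. Finally, $|f^i(\bx\oplus_jg)-f^i(\bx)|\le K\om(1+|x^i|+|g|)^\lambda|g|$. So \eqref{eq:D3} follows from \eqref{eq:lipf} and \eqref{eq:gam}, since $2\lambda+2\le\bp$.
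\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:wp}]
We use \cite[Theorem 1]{GK} in the following form. A finite-dimensional SDE with Brownian and compensated Poisson noise has a unique strong solution if its coefficients $b$ and $G$ are continuous in the state, locally bounded, and satisfy
\[
2(x-x')(b(x)-b(x'))+|G(x)-G(x')|^2\le K|x-x'|^2,\qquad2xb(x)+|G(x)|^2\le K(1+|x|^2).
\]
The coefficients may depend on time, with uniform bounds. For the particle system, the first inequality is Assumption \ref{a:mon} summed over $i$. The second follows by comparing with the origin and using $\alpha>1$.

Let $\tau$ be the exit time of $\bU$ from a large ball, and let $\tau'\ge a$ be any stopping time. By \eqref{eq:gam}, the stochastic integrals in It\^o's formula for $|U^i|^{\bp}$ are martingales up to $\tau$. Assumption \ref{a:coer} then gives
\[
E|U^i_{t\wedge\tau\wedge\tau'}|^{\bp}\le\m+K\int_a^t\Big(1+\max_lE|U^l_{s\wedge\tau}|^{\bp}\Big)ds.
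\]
With $\tau'=T$, the lemmas of Gr\"onwall and Fatou give the moment bound. Taking for $\tau'$ the first time that $|U^i|>\rho$ then gives the tail bound. The third bound follows from It\^o's formula for $|U^i-U'^i|^2$, Assumption \ref{a:mon} and Gr\"onwall's lemma.

For \eqref{eq:mv}, replace the law by a given $\mu\in C([0,T];\mathscr P_2(\R^d))$, and let $\Lambda\mu$ be the flow of laws of the solution. As above, this solution has bounded $\bp$-th moments, so $\Lambda\mu$ is continuous by \eqref{eq:lipf}. Assumption \ref{a:mon} gives
\[
\W^2\big((\Lambda\mu)_t,(\Lambda\mu')_t\big)\le K\int_0^t\W^2(\mu_s,\mu'_s)ds.
\]
Some power of $\Lambda$ is therefore a contraction, and its fixed point gives the unique solution.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:stab}]
Put $I=E\int_0^tF_sds+E|Q_t|^2$, $\alpha'=(1+\alpha)/2$ and $\tau=t\wedge\inf\{s:|u_s|>\rho\}$. We have $[L]\le\alpha'[\int\Phi\,dM^i]+K[Q]$. Taking expectations in the hypothesis at time $\tau$ gives $(\alpha-\alpha')E\int_0^\tau|\Phi_s|^2ds\le KI$. Hence $E[L]_\tau\le KI$. By the inequalities of Davis and Young,
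\[
E\sup_{s\le\tau}|u_s|^2\le KI+KE\Big[\sup_{s<\tau}|u_s|\,[L]_\tau^{1/2}\Big]\le KI+\frac12E\sup_{s<\tau}|u_s|^2.
\]
The last term is finite and can be absorbed. Now let $\rho\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:stat}]
Fix $x$, and put $\varphi=f(x,\cdot)$ and $L=(1+|x|)^\lambda$. Moving one of $N$ atoms by $v$ changes $\varphi$ by at most $KL|v|/N$. Expanding into martingale differences gives
\[
E|\varphi(\mu_{(N)})-E\varphi(\mu_{(N)})|^2\le KL^2/N.
\]

For the bias we compare $N$ with $2N$ samples, in the spirit of \cite{ST}. View $\mu_{(N)}$ as the empirical measure of the $2N$ points $\xi^1,\xi^1,\dots,\xi^N,\xi^N$. For $j=1,\dots,N$ in turn, replace the second copy of $\xi=\xi^j$ by $\xi'=\xi^{N+j}$. The final measure is $\mu_{(2N)}$.

At the $j$-th stage, let $\psi(u,v)$ be the value of $\varphi$ when the $j$-th pair of atoms is $(u,v)$. The function $\psi$ is independent of the exchangeable pair $(\xi,\xi')$. So this stage changes the expectation by
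\[
E\{\psi(\xi,\xi')-\psi(\xi,\xi)\}=-\tfrac12E\{\psi(\xi,\xi)-\psi(\xi,\xi')-\psi(\xi',\xi)+\psi(\xi',\xi')\}.
\]
The derivative $\partial_u\psi$ is $(2N)^{-1}$ times a Lions derivative evaluated at $u$. Changing $v$ to $v'$ moves the measure by at most $(2N)^{-1/2}|v-v'|$ in $\W$. Hence the mixed difference in braces is at most $KLN^{-3/2}|\xi-\xi'|^2$ in norm. Summing over $j$ gives
\[
|E\varphi(\mu_{(2N)})-E\varphi(\mu_{(N)})|\le KLN^{-1/2}.
\]
As $N\to\infty$, $E\W^2(\mu_{(N)},\mu)\to0$, and so $E\varphi(\mu_{(N)})\to\varphi(\mu)$ by \eqref{eq:lipf}. Summing the last display along $N,2N,4N,\dots$ bounds the bias by $KLN^{-1/2}$. Thus
\[
E|f(x,\mu_{(N)})-f(x,\mu)|^2\le K(1+|x|)^{2\lambda}/N.
\]

Finally, replace the atom $\xi^1$ of $\mu_{(N)}$ by $\xi^{N+1}$. This changes $f(\xi^1,\mu_{(N)})$ by at most $KN^{-1}(1+|\xi^1|)^\lambda|\xi^1-\xi^{N+1}|$. The new measure is independent of $\xi^1$, so the last bound applies conditionally on $\xi^1$.
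\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:poc}]
Let $\bar\bX=(\bar X^1,\dots,\bar X^N)$ and $u=X^i-\bar X^i$. Put
\begin{gather*}
\Phi_s=G^i(\bX_{s-})-G^i(\bar\bX_{s-}),\qquad Q_t=\int_0^t\{G^i(\bar\bX_{s-})-G(\bar X^i_{s-},\mu_s)\}dM^i_s,\\
F_s=K|\bX_s-\bar\bX_s|_{ii}^2+|b^i(\bar\bX_s)-b(\bar X^i_s,\mu_s)|^2.
\end{gather*}
By It\^o's formula and Assumption \ref{a:mon}, the hypothesis of Lemma \ref{lem:stab} holds. That lemma and Lemma \ref{lem:stat} give
\[
\max_iE\sup_{s\le t}|X^i_s-\bar X^i_s|^2\le KN^{-1}+K\int_0^t\max_iE|X^i_s-\bar X^i_s|^2ds.
\]
Gr\"onwall's lemma completes the proof.
\end{proof}

\end{document}
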